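\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,a4wide,hyperref}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\argmax}{\mathop{\mathrm{argmax}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\lesssim}
\newcommand{\ag}{\gtrsim}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{The separation threshold of the relaxed $K$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giraud and Verzelen proved that the relaxed $K$-means clusters a sub-Gaussian mixture with an error exponentially small in the signal-to-noise ratio, provided that this ratio is at least of the order of the number of groups. We prove the same bound under a weaker separation condition. For spherical Gaussian mixtures we show that the new condition is, up to a numerical constant, also necessary for the solution of the program to be close to the true partition matrix. With groups of equal size, this determines the threshold of the relaxation for all dimensions and sample sizes, logarithmic factors included. We also extend the sharp error exponent recently obtained by Chen and Yang to the larger range of separations.
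\end{abstract}

\section{Introduction}

How far apart must $K$ groups of points be for a given clustering procedure to find them? We answer this question for the standard convex relaxation of $K$-means.

\subsection{$K$-means and its semidefinite relaxation}
The $K$-means problem asks for a partition of $X_1,\ldots,X_n\in\R^p$ into $K$ groups minimizing the sum of the squared distances to the centroids. It is NP-hard. Peng and Wei \cite{PW} relaxed it into a Semi-Definite Program (SDP), the \emph{relaxed $K$-means}, whose only input besides the data is $K$. A rounding step turns its solution $\widehat B$ into a partition $\widehat G$.

\subsection{Partial recovery in mixture models}
In a mixture model, the mean of $X_a$ depends only on the group of $a$ in an unknown partition $G$. The quality of $\widehat G$ is measured by
\[
err(\widehat G,G)=\min_{\pi\in\mathcal S_K}\frac1{2n}\sum_{k=1}^K\big|G_k\bigtriangleup\widehat G_{\pi(k)}\big| .
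\]
In this introduction the groups have size $n/K$, the noise is $\mathcal N(0,I_p)$, and the means are $\Delta$-separated. The main theorem of Giraud and Verzelen \cite{GV} then gives $err(\widehat G,G)\le e^{-cs^2}$ with high probability, where $s^2=\Delta^2\wedge\frac{n\Delta^4}{Kp}$, under the condition
\begin{equation}\label{eq:old}
s^2\ag K,\qquad\text{that is,}\qquad \Delta^2\ag K\big(1\vee\sqrt{p/n}\big).
\end{equation}
Exact $K$-means only needs $s^2\ag\log K$ \cite{EGV}. It is suggested in \cite[Section 3.3]{GV} that the factor $K$ comes from the proof and not from the SDP. How $K$ and $p$ affect the relaxation is also the first question listed in \cite{LLLSW}.

\subsection{Our contribution}
We show that the critical value of $\Delta^2$ for the relaxed $K$-means is of order
\begin{equation}\label{eq:new}
p\wedge\Bigg[\bigg(K\wedge\frac{p\log K}{\log(1+p/\log K)}\bigg)^{1/2}+\bigg(K^2\wedge\frac{p}{\log(2+n/K^2)}\bigg)^{1/2}+\Big(p\log\big(1+\tfrac{K^2}{n}\big)\Big)^{1/2}\Bigg].
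\end{equation}
Above a constant times \eqref{eq:new}, the error is at most $e^{-cs^2}$. Below another constant times \eqref{eq:new}, there are means for which $\widehat B$ puts a fixed fraction of its mass outside the true groups. When $n\ge K^2$, with $\lambda=\log(2+n/K^2)$, the threshold reads as follows.
\begin{center}
\begin{tabular}{ll}
dimension & critical order of $\Delta^2$\\ \hline
$p\le\log K$ & $p$\\
$\log K\le p\le K$ & $\sqrt{p\log K/\log(1+p/\log K)}$\\
$K\le p\le K\lambda$ & $\sqrt K$\\
$K\lambda\le p\le K^2\lambda$ & $\sqrt{p/\lambda}$\\
$p\ge K^2\lambda$ & $K(1\vee\sqrt{p/n})$
\end{tabular}
\end{center}
Condition \eqref{eq:old} is thus necessary in the last regime, and it can be much too strong in the others. For $p\asymp\log K$, for example, $\Delta^2\ag\log K$ suffices. When $n\le K^2$ and $p\ge K$, the threshold is $\sqrt{p\log(1+K^2/n)}$.

Our main bound (Theorem~\ref{thm1}) holds in the full generality of \cite[Theorem 1]{GV}, which it contains: sub-Gaussian noise, unequal sizes and covariances, and an effective rank in place of $p$. Theorem~\ref{thm2} gives the sharp constant in the exponent, Theorem~\ref{thm3} is the converse, and Theorem~\ref{thm4} treats $p\al\log K$.

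\subsection{Connection to the literature}
The guarantees of \cite{MVW,Royer,LLLSW,FC18,GV,CY21} for this SDP and its variants on Gaussian mixtures all require at least \eqref{eq:old}. The strongest result that we know of is due to J.~Chen and Yang \cite{CY26}. Extending \cite{Ndaoud,CY21}, they identify the sharp error exponent for spherical Gaussian mixtures, with a matching minimax lower bound. With $m$ the smallest group size, their upper bound assumes that $s^2\gg n/m$, that $m\gg K$, and that all distances between means are comparable. Theorem~\ref{thm2} weakens these assumptions. We know of no earlier proof that the SDP needs a separation polynomial in $K$ when $n\gg p$.

The threshold \eqref{eq:new} belongs to the relaxed $K$-means and not to all efficient procedures. For large samples, spectral projections \cite{VW} and tensor methods \cite{LL} can go below it. Low-degree barriers are studied in \cite{EGV,CV1,CV2}. For $p\ge n$, the separation recorded in \cite{EGV} as sufficient in polynomial time is $\sqrt{pK^2/n}\wedge\sqrt{p\log n}$, by two different algorithms. There, \eqref{eq:new} is of order $\sqrt{p\log(1+K^2/n)}$, which is smaller when $1\ll K^2/n=n^{o(1)}$.

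We borrow the projection of the noise from \cite{BGRV,Royer,GV}, the order statistics and the rounding argument from \cite{FC17,GV}, and the use of individual margins from \cite{LLLSW,CY21,CY26}. Our kernels are in the spirit of Delsarte's method \cite{DGS}. Decoupling is a known route to norm bounds for kernel matrices, see e.g.\ \cite{MM}. We combine it with a theorem of Tikhomirov \cite{Tik} in order to lose no logarithm.

\subsection{Organization and notation}
Section~\ref{sec:sdp} defines the procedure. Sections~\ref{sec:subG} and~\ref{sec:gauss} state the results, Section~\ref{sec:outline} explains the ideas, and Sections~\ref{sec:p1}--\ref{sec:p4} contain the proofs.

\head{Notation.} For matrices, $|\cdot|_1$ and $|\cdot|_\infty$ are entrywise norms, and $|\cdot|_{op}$, $|\cdot|_F$, $|\cdot|_*$ are the operator, Frobenius and nuclear norms. The inequality $B\ge0$ is entrywise, while $B\succeq0$ means positive semidefinite. For diagonal $D$, $\osc(D)=\max_aD_{aa}-\min_aD_{aa}$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The letters $c,C$ and the symbols $\al,\ag,\asymp$ involve positive numerical constants, which may change from line to line.

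\section{Relaxed $K$-means}\label{sec:sdp}
Let $\X\in\R^{n\times p}$ have rows $X_a$, and let $K\ge2$. The program is
\begin{equation}\label{eq:sdp}
\widehat B\in\argmax_{B\in\C}\langle\X\X^T-\widehat\Gamma,B\rangle,\qquad \C=\{B\succeq0:\ B\ge0,\ B\1=\1,\ \tr B=K\}.
\end{equation}
The diagonal matrix $\widehat\Gamma$ is zero in \cite{PW}. It can be used to correct for unequal noise levels \cite{BGRV,Royer}. The true partition is represented by the orthogonal projection $B^*\in\C$ with entries $1/|G_k|$ on each $G_k\times G_k$ and zero elsewhere.

We round as in \cite{GV}. We choose a partition $\widehat G$ into $K$ groups and rows $v_1,\ldots,v_K$ of $\widehat B$ such that $\sum_k\sum_{a\in\widehat G_k}|\widehat B_{a:}-v_k|_1$ is within a factor $7$ of its minimum. This takes polynomial time \cite{CGTS}.

For $B\in\C$, let $B^{\rm off}$ be $B$ with the blocks $G_k\times G_k$ set to zero, and let
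\[
\delta(B)=|B^{\rm off}|_1\in[0,n]
\]
be the mass that $B$ puts outside the true groups.

\section{Clustering sub-Gaussian mixtures}\label{sec:subG}
\subsection{Model}
\noindent{\bf Assumption A1.} For $a\in G_k$, we have $X_a=\mu_k+E_a$ with $E_a=\Sigma_k^{1/2}\eps_a$. The $np$ coordinates of the $\eps_a$ are independent and centered, have unit variance, and satisfy $\E e^{t\eps_{ai}}\le e^{L^2t^2/2}$ for all $t\in\R$.
\medskip

Let $m_k=|G_k|$, $m=\min_km_k$, $M=\max_km_k$ and $N=n/m\ge K$. Let $\Delta_{kl}=\|\mu_k-\mu_l\|$ and $\Delta=\min_{k\ne l}\Delta_{kl}>0$. Following \cite{GV}, set
\[
\sigma^2=L^2\max_k|\Sigma_k|_{op},\quad \nu^2=L^2\max_k|\Sigma_k|_F,\quad R=\frac{\nu^4}{\sigma^4}\in[1,p],\quad s^2=\frac{\Delta^2}{\sigma^2}\wedge\frac{m\Delta^4}{\nu^4},
\]
and let $\Gamma$ be diagonal with $\Gamma_{aa}=\E\|E_a\|^2$. Our threshold is $\Psi=\psi_0+\psi_1+\psi_2+\psi_3$, where
\begin{align*}
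\psi_0&=\frac{M+\sqrt{MR}}m, & \psi_1&=\sqrt N\wedge\sqrt{\frac{R\log N}{\log(1+R/\log N)}},\\
\psi_2&=N\wedge\sqrt{\frac R{\log(2+n/N^2)}}, & \psi_3&=\sqrt{R\log(1+N^2/n)}.
\end{align*}

\subsection{Partial recovery bound}
\begin{thm}\label{thm1}
There are positive constants $C,c,c'$ such that, if Assumption A1 holds and $\Delta^2\ge C\sigma^2\Psi$, then the following holds with probability at least $1-c'/n^2$. For every diagonal $\widehat\Gamma$ with $\osc(\Gamma-\widehat\Gamma)\le m\Delta^2/64$,
\[
\delta(\widehat B)\le ne^{-cs^2}\qquad\text{and}\qquad err(\widehat G,G)\le e^{-cs^2}.
\]
\end{thm}
We always have $\Psi\le3N+2N\sqrt{R/n}$, so the condition $s^2\ag n/m$ of \cite{GV} implies ours. The condition on $\widehat\Gamma$ is the one in \cite{GV}. It holds for $\widehat\Gamma=0$ when the $\Sigma_k$ have equal traces. For equal sizes, $N=K$ and $\psi_0\al\psi_1+\psi_3$.

\section{Spherical Gaussian mixtures}\label{sec:gauss}
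In this section $E_a\sim\mathcal N(0,\sigma^2I_p)$ and $\widehat\Gamma=0$, so that $R=p$.

\subsection{Sharp exponent}
The exponent identified in \cite{CY26} is
\[
\cI=\min_{k\ne l}\cI_{kl},\qquad \cI_{kl}=\frac{\Delta_{kl}^4}{8\sigma^2\big(\Delta_{kl}^2+\sigma^2p(m_k^{-1}+m_l^{-1})\big)}\ \ge\ \frac{\Delta_{kl}^2}{\Delta^2}\cdot\frac{s^2}{24}.
\]
\begin{thm}\label{thm2}
For every $\epsilon\in(0,1)$ there is $C_\epsilon$ such that, if $m\ge C_\epsilon$ and $\Delta^2\ge C_\epsilon\sigma^2\Psi$, then
\[
\E\,err(\widehat G,G)\le e^{-(1-\epsilon)\cI}+e^{-s^2/\epsilon}.
\]
\end{thm}
If either $M/m$ or $\max_{k,l}\Delta_{kl}/\Delta$ is bounded, then $\cI=O(s^2)$. In that case the risk is at most $e^{-(1-o(1))\cI}$ as soon as $m\to\infty$ and $\Delta^2/(\sigma^2\Psi)\to\infty$. The assumptions of \cite[Theorem 1]{CY26} imply these. That paper rounds by approximate $K$-means instead of $K$-medoids.

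\subsection{Necessity of the separation condition}
\begin{thm}\label{thm3}
There are positive constants $N_0,c$ such that the following holds. Assume that $N\ge N_0$, $m\ge2$, $p\ge12\log N$ and $\max_{k,l}\Delta_{kl}^2\le c\sigma^2\Psi$. Then, with probability at least $1/2$, every solution of \eqref{eq:sdp} satisfies $\delta(\widehat B)\ge cm$. For groups of equal size, the conclusion becomes $\delta(\widehat B)\ge cn$.
\end{thm}
By a volume argument, a ball of radius $x\Delta$ contains at least $x^p$ points that are $\Delta$-separated. As $2^p\ge K$ here, there are means with all distances in $[\Delta,4\Delta]$. On the other hand, Theorem~\ref{thm1} gives $\delta(\widehat B)\le m/N$ when $C$ is large. So $\Psi$ is the threshold for every profile of group sizes. The next result covers the remaining dimensions for equal sizes.

\begin{thm}\label{thm4}
Assume that the groups have equal size. There are positive constants $C,c,N_0$ such that:
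\begin{enumerate}
\item[(i)] if $\Delta^2\ge C\sigma^2p$, then $\E\delta(\widehat B)/n$ and $\E\,err(\widehat G,G)$ are at most $e^{-c\Delta^2/\sigma^2}$;
\item[(ii)] if $K\ge N_0$, $m\ge2$, $p\le12\log K$ and $\Delta^2\le c\sigma^2p$, there are $\Delta$-separated means for which $\delta(\widehat B)\ge cn$ with probability at least $1/2$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm1}, \ref{thm3} and~\ref{thm4} give the threshold \eqref{eq:new}.
\begin{cor}
Consider $K\ge N_0$ groups of equal size $m\ge2$, in any dimension. The supremum of $\E\delta(\widehat B)/n$ over $\Delta$-separated means is at most $e^{-cs^2}+c'/n^2$ if $\Delta^2\ge C\sigma^2(\Psi\wedge p)$, and at least $c$ if $\Delta^2\le c\sigma^2(\Psi\wedge p)$.
\end{cor}

\subsection{Discussion}
\noindent{\bf Perfect recovery.} For equal sizes, let $\bar\Delta^2=4\sigma^2\big(1+\sqrt{1+p/(m\log n)}\big)\log n$ be the cutoff of \cite{CY21}, and fix $\alpha>0$. By Theorem~\ref{thm2} and Markov's inequality, $\P[\widehat G=G]\to1$ when $\Delta^2\ge(1+\alpha)\bar\Delta^2$, provided that $m\to\infty$ and $\sigma^2\Psi=o(\bar\Delta^2)$. This covers $K=o(\log^2n)$ with $p=o(\log^3n)$, and also $K=n^{o(1)}$ with $p=O(\log n)$. The range in \cite[Theorem 3]{CY26} is $K\le c_\alpha\log n$, for any $p$.

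\head{What is not proved.} The threshold is located only up to a constant factor. The converses concern $\widehat B$, and they do not exclude that some post-processing extracts the partition from a matrix far from $B^*$. We do not obtain the sharp exponent for bounded $m$, nor when $p\ll\Delta^2/\sigma^2\al\log K$.

\section{Outline of the proofs}\label{sec:outline}
Let $E$ have rows $E_a$, and put $W=EE^T-\Gamma$ and $\widetilde B=(I-B^*)B(I-B^*)$. Condition \eqref{eq:old} comes from the estimate $\langle W,\widetilde B\rangle\le|W|_{op}\tr\widetilde B\le|W|_{op}\delta(B)/m$.

\head{Upper bounds.} We also use that $B^{\rm off}$ is nonnegative with mass $\delta(B)$. Between groups, a part of $W$ with entries bounded by $\tau$ then costs only $4\tau\delta(B)$, whatever its operator norm. So we split the kernel $\langle x,y\rangle$ into a bounded kernel and a remainder of higher Hermite degree, whose matrix has a small operator norm. Mehler's formula provides two such splittings. Imaginary parameters give a kernel bounded on both sides. A negative parameter gives a kernel bounded only from above, and this is what allows separations below $\sqrt R$.

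\head{Lower bounds.} A nonnegative, nearly positive definite kernel evaluated at the noise vectors gives a feasible matrix that is correlated with $W$ and ignores the groups. Three kernels produce $\psi_1$, $\psi_2$ and $\psi_3$. By the upper bounds, only matrices with large $\delta(B)$ can have such a large objective.

\section{Proof of Theorem~\ref{thm1}}\label{sec:p1}
In all the proofs we take $\sigma=1$ and write
\[
\ell=\log N,\quad\lambda=\log(2+n/N^2),\quad\varphi=\sqrt{R\ell/\log(1+R/\ell)},\quad\psi=\psi_1+\psi_2+\psi_3,\quad s_t^2=t\wedge\frac{mt^2}R.
\]
The group of $a$ is $k=k(a)$, sums $\sum_{a,l}$ run over $l\ne k(a)$, and $\beta_{al}=\sum_{b\in G_l}B_{ab}$. Thus $\delta(B)=\sum_{a,l}\beta_{al}$.

\subsection{A few useful formulas}
Since $\varphi$ increases with $R$ and $\log(1+N/\ell)\asymp\ell$,
\begin{equation}\label{eq:psi1}
\psi_1\ge\ell;\qquad \psi_1\asymp\varphi\ag\sqrt R\ \text{ if }R\le N;\qquad \psi_1\asymp\sqrt N,\ \ \varphi\al\sqrt R\ \text{ if }R\ge N.
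\end{equation}
Since $N^2/n=N/m=n/m^2$, the concavity of the logarithm gives
\begin{equation}\label{eq:psi3}
\psi_3^2\ge R\ell/m,\qquad\psi_3^2\ge R\log(n)/m^2,\qquad\psi_3^2\ag R\,(1\wedge n/m^2).
\end{equation}
In particular, $(\sqrt{R\log n}+\log n)/m\al\psi$, and $t\ge C\Psi$ with $C\ge1$ implies $s_t^2\ge C\ell$.

\begin{lem}\label{lem:misc}
Let $B\in\C$ and $\delta=\delta(B)$. Then $\tr\widetilde B\le\delta/m$ and $|B-B^*|_1\le11(M/m)\delta$. If $H$ is symmetric, with averages $z_{al}=m_l^{-1}\sum_{b\in G_l}H_{ab}$ and $w_{kl}=m_k^{-1}\sum_{a\in G_k}z_{al}$, then
\begin{equation}\label{eq:expand}
\langle H,B-B^*\rangle=\langle H,\widetilde B\rangle+\sum_{a,l}\beta_{al}\big[2(z_{al}-z_{ak})+w_{kk}-w_{kl}\big].
\end{equation}
\end{lem}
\noindent{\bf Proof.} We have $\tr\widetilde B=K-\langle B^*,B\rangle=\sum_{a,l}\beta_{al}/m_k$. With $D=B-B^*$,
\[
D=\widetilde B+DB^*+B^*D-B^*DB^*,
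\]
and \eqref{eq:expand} follows because the rows of $D$ sum to zero. Each of the last three matrices has $\ell^1$ norm at most $2\delta$. Outside the diagonal blocks, $\widetilde B$ equals $(I-B^*)B^{\rm off}(I-B^*)$, whose $\ell^1$ norm is at most $4\delta$. The diagonal blocks of $\widetilde B$ are positive semidefinite, so they contribute at most $M\tr\widetilde B$.\qed

The Hanson--Wright inequality \cite{RV}, applied to the matrix with blocks $H_{ab}\Sigma_{k(a)}^{1/2}\Sigma_{k(b)}^{1/2}$, shows that for fixed $H$ and $t\ge1$,
\begin{equation}\label{eq:HW}
|\langle W,H\rangle|\al|H|_F\big(\sqrt{Rt}+t\big)\quad\text{with probability at least }1-e^{-t}.
\end{equation}

\subsection{Bounding $\delta(\widehat B)$}
From now on $z$ and $w$ are the averages of $W$. Define
\[
g_{al}=\frac{\langle E_a,\mu_l-\mu_k\rangle}{\Delta_{kl}},\qquad\xi_{al}=\Delta_{kl}g_{al}+z_{al}-z_{ak},\qquad\zeta_a=\max_{l\ne k}\big(g_{al}^2+|z_{al}-z_{ak}|\big).
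\]
Expanding $\X\X^T$ and using \eqref{eq:expand}, we get for $B\in\C$
\begin{align}
\langle\X\X^T-\Gamma,B-B^*\rangle&=\sum_{a,l}\beta_{al}\big(2\Delta_{kl}g_{al}-\tfrac12\Delta_{kl}^2\big)+\langle W,B-B^*\rangle\label{eq:id1}\\
&=\sum_{a,l}\beta_{al}\big(2\xi_{al}-\tfrac12\Delta_{kl}^2+w_{kk}-w_{kl}\big)+\langle W,\widetilde B\rangle.\label{eq:id2}
\end{align}
The next two lemmas need no separation condition. The first is the main new estimate.

\begin{lem}\label{lem:quad}
With probability at least $1-C/n^2$, we have $\langle W,\widetilde B\rangle\al\Psi\,\delta(B)$ for all $B\in\C$.
\end{lem}

\begin{lem}\label{lem:order}
Let $\zeta_{(1)}\ge\zeta_{(2)}\ge\ldots$ be the ordered $\zeta_a$, and let $u_q=\log(2enK/q)$.
\begin{enumerate}
\item[(i)] For $1\le q\le m$ and $u\ge u_q$, we have $\zeta_{(q)}\al\sqrt{Ru/m}+u$ with probability at least $1-2e^{-3qu}$.
\item[(ii)] If $s_t^2\ge C\ell$, then $\sum_a(\zeta_a-t)_+\le nte^{-cs_t^2}$ with probability at least $1-2/n^2$.
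\end{enumerate}
\end{lem}

\noindent{\bf Conclusion.} By \eqref{eq:HW}, $\max_{k,l}|w_{kl}|\al\psi$ with probability at least $1-1/n^2$. Also $2\xi_{al}-\Delta_{kl}^2/2\le4\zeta_a-\Delta^2/4$. Hence, if $s_t^2\ge C\ell$, then with probability at least $1-C/n^2$, for all $B\in\C$,
\begin{equation}\label{eq:master}
\langle\X\X^T-\Gamma,B-B^*\rangle\le\big(4t+C\Psi-\Delta^2/4\big)\delta(B)+4nte^{-cs_t^2}.
\end{equation}
Since $\tr(B-B^*)=0$, we may shift $\Gamma-\widehat\Gamma$ so that its smallest diagonal entry is zero. Then \eqref{eq:expand} gives
\[
\langle\Gamma-\widehat\Gamma,B-B^*\rangle\le2\osc(\Gamma-\widehat\Gamma)\,\delta(B)/m\le\Delta^2\delta(B)/32.
\]
At $B=\widehat B$, the left-hand sides of these two displays have a nonnegative sum. Taking $t=\Delta^2/32$ yields $\delta(\widehat B)\le2ne^{-cs^2}$.

\subsection{Final clustering bound}
We claim that
\begin{equation}\label{eq:round}
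err(\widehat G,G)\al(M/m)^2\,\delta(\widehat B)/n.
\end{equation}
As $M/m\le N$ and $s^2\ge C\ell$, Theorem~\ref{thm1} follows after decreasing $c$.

Take the true partition and, in each group, the row of $\widehat B$ closest to that of $B^*$. This has $K$-medoids cost at most $2|\widehat B-B^*|_1$. So, if $v(a)$ is the medoid assigned to $a$ by the rounding, $\sum_a|v(a)-B^*_{a:}|_1\le S:=15|\widehat B-B^*|_1$. Call $a$ regular if $|v(a)-B^*_{a:}|_1<1$. All but at most $S$ points are regular. Distinct rows of $B^*$ are at distance $2$, so each estimated group contains regular points of at most one true group. Let $j\le S/m$ be the number of true groups with no regular point. By counting, at most $j$ true groups have their regular points spread over several estimated groups. Hence $n\,err(\widehat G,G)\le S+jM$, and Lemma~\ref{lem:misc} gives \eqref{eq:round}.

\subsection{Proof of Lemma~\ref{lem:order}}
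There are at most $e^{qu_q}$ ways to choose a set $Q$ of $q$ points, with a sign and an index $l=l(a)$ for each. For each choice, $\sum_{a\in Q}\pm(z_{al}-z_{ak})=\langle W,H\rangle$ with $|H|_F^2\le2q/m$. Also, $\sum_{a\in Q}g_{al}^2$ is a sum of $q$ independent variables with bounded sub-exponential norms. Apply \eqref{eq:HW} and Bernstein's inequality at level $4qu$. As $q\le m$, both sums are $\al q(\sqrt{Ru/m}+u)$, and a union bound gives (i).

Now apply (i) with $u=u_q$ for all $q\le m$, noting that $qu_q\ge\log n$. We get $\zeta_{(q)}\al t(\sqrt{u_q}/s_t+u_q/s_t^2)$. So $\zeta_{(q)}\le t$ when $u_q\le c_1s_t^2$, for a small constant $c_1$. This includes $q=m$, since $u_m\al\ell$. Only the indices $q<q_0=2enKe^{-c_1s_t^2}$ therefore contribute to the sum in (ii), which is $\al t\sum_{q<q_0}u_q\al tq_0s_t^2$. The factor $Ks_t^2$ is absorbed by the exponential.\qed

\subsection{Proof of Lemma~\ref{lem:quad}}
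\subsubsection{Reduction to a Gaussian bilinear form}
By \eqref{eq:HW} with $H=vv^T$ and $1/4$-nets of the spheres, with probability at least $1-1/n^2$,
\[
\max_k|W_{G_kG_k}|_{op}\al\sqrt{R(M+\log n)}+M+\log n\al m\Psi .
\]
So the diagonal blocks contribute $\al\Psi\delta(B)$ to $\langle W,\widetilde B\rangle$.

For the other blocks, let $\mathcal Z$ be the set of matrices $Z=(I-B^*)Y(I-B^*)$ with $|Z|_*\le2/m$, where $Y\ge0$ vanishes on the diagonal blocks and $|Y|_1\le1$. Let $\Lambda(H)=\sup_{Z\in\mathcal Z}\langle H,Z\rangle$. Both $\widetilde B$ and its block-diagonal part are positive semidefinite with trace at most $\delta(B)/m$. Their difference thus lies in $\delta(B)\mathcal Z$, and it suffices to prove $\Lambda(W)\al\psi$.

The function $\Lambda$ is nonnegative and sublinear, it is unchanged by adding a constant matrix, and
\begin{equation}\label{eq:Lambda}
\Lambda(H)\le4|H|_\infty,\qquad\Lambda(H)\le\tfrac2m|H|_{op},\qquad\Lambda(-H)\le|B^*H|_\infty+|HB^*|_\infty\ \text{ if }H\ge0.
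\end{equation}
Let $x_a,y_b$ be independent $\mathcal N(0,I_p)$ vectors, let $A_a=L\Sigma_{k(a)}^{1/2}$, and let $V_{ab}=\langle A_ax_a,A_by_b\rangle$. For $q\ge1$ we have
\begin{equation}\label{eq:compare}
\|\Lambda(W)\|_q\al\|\Lambda(V)\|_q .
\end{equation}
Indeed, $\Lambda$ ignores the diagonal, and the off-diagonal part of $W$ is $4$ times the average, over subsets $S$, of its restriction to $S\times S^c$. Jensen's inequality then gives the usual decoupling bound $\|\Lambda(W)\|_q\le4\|\Lambda(EE'^T)\|_q$, with $E'$ an independent copy of $E$. Next, the tail bound of $\eps_{ai}$ gives $\E(\pm\eps_{ai}-t)_+\le\E(CLg-t)_+$ for $t\ge0$ and $g\sim\mathcal N(0,1)$. So $\eps_{ai}$ is dominated by $CLg$ in the convex order. As $\Lambda(EE'^T)^q$ is convex in each coordinate, we can replace the coordinates one at a time.

Below we use only $|A_a|_{op}\le1$ and $|A_aA_b|_F^2\le R$. In particular, $R$ may be replaced by any larger number.

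\subsubsection{Hermite kernels}\label{sec:hermite}
We refer to \cite{Janson} for Mehler's formula and for hypercontractivity, which states that $\|P\|_q\le(q-1)^{d/2}\|P\|_2$ for $q\ge2$ and a Gaussian polynomial $P$ of degree $d$. Let $\mathsf H_j(x)$ be the Hermite tensor of order $j$, normalized so that $\E\langle\mathsf H_j(x),w\rangle^2=\|w\|^2$ for symmetric tensors $w$. Define the $n\times n$ matrices
\[
(\Pi_j)_{ab}=\big\langle\mathsf H_j(x_a),(A_aA_b)^{\otimes j}\mathsf H_j(y_b)\big\rangle=\sum_{|\alpha|=j}\theta^\alpha\mathsf h_\alpha(u)\mathsf h_\alpha(v).
\]
Here the $\mathsf h_\alpha$ are the orthonormal Hermite polynomials, the $\theta_i\le1$ are the singular values of $A_aA_b$, and $u,v$ are the coordinates of $x_a,y_b$ in its singular bases. Thus $\Pi_0=\1\1^T$ and $\Pi_1=V$. For complex $|\rho|<1$, the matrix $\cM_\rho=\sum_j\rho^j\Pi_j$ has entries
\begin{equation}\label{eq:mehler}
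(\cM_\rho)_{ab}=\prod_i(1-\rho^2\theta_i^2)^{-1/2}\exp\bigg(\frac{2\rho\theta_iu_iv_i-\rho^2\theta_i^2(u_i^2+v_i^2)}{2(1-\rho^2\theta_i^2)}\bigg).
\end{equation}

Call $x_a$ \emph{good} if $\max_b\|A_bA_ax_a\|^2\le4R$, and likewise for $y_b$. By Gaussian concentration, each is good with probability at least $1-Ke^{-R/2}$. For a matrix $H$, let $H^\circ$ keep the entries $(a,b)$ for which $x_a$ and $y_b$ are good, the others being set to zero. Put $D_j=\inf_{0<t\le1/2}t^{-j}e^{5tR}$.

If $x_a$ is good and $t\le1/2$, then $\sum_i\theta_i^2u_i^2\le4R$, and Mehler's formula gives
\[
\sum_jt^j\E_y(\Pi_j)_{ab}^2=\prod_i(1-t^2\theta_i^4)^{-1/2}\exp\Big(\frac{t\theta_i^2u_i^2}{1+t\theta_i^2}\Big)\le e^{5tR}.
\]
So $\E_y(\Pi_j)_{ab}^2\le D_j$ when $x_a$ is good, and symmetrically when $y_b$ is good. Also $\E(\Pi_j)_{ab}^2\le t^{-j}\prod_i(1-t\theta_i^2)^{-1}$, so $\E(\Pi_j)^2_{ab}\le D_j$ and $\|(\Pi_j)_{ab}\|_q\le(q-1)^j\sqrt{D_j}$. For $0<x\le1/3$ and $J\ge0$,
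\begin{equation}\label{eq:series}
\sum_{j\ge J}x^j\sqrt{D_j}\le2^{1-J}e^{10x^2R},\qquad\sum_{j\ge1}x^j\sqrt{D_j}\al x\sqrt R\,e^{10x^2R}.
\end{equation}
The first bound comes from $t=4x^2$. It gives the second for $x\ge1/(3\sqrt R)$, and smaller $x$ follow since $x^{-1}\sum_{j\ge1}x^j\sqrt{D_j}$ is increasing.

\begin{lem}\label{lem:kernel}
For $j\ge1$, we have $\E|\Pi_j^\circ|_{op}\al3^j\big(n+\sqrt{nD_j}\big)$.
\end{lem}

\begin{lem}\label{lem:bounded}
Let $1\le r\le R$ be an integer and $\tau=80\sqrt{rR}$. There are real numbers $\gamma_j$ such that $T=\Pi_1+\sum_{j>2r}\gamma_j\Pi_j$ satisfies $|T^\circ|_\infty\le\tau$, $\|T_{ab}\|_4\al\tau$, and
\[
\sum_{j>2r}|\gamma_j|\,\E|\Pi_j^\circ|_{op}\al\tau\Big(n\Big(\frac r{40R}\Big)^r+\sqrt n\,e^{-r}\Big).
\]
\end{lem}
Both lemmas are proved in Section~\ref{sec:kernelproofs}.

\subsubsection{The bound $\E\Lambda(V)\al\psi$}
\noindent{\bf Case $R\le N$ or $N^2\ge n$.} Replace $R$ by $R'=R\vee10\ell$, and take
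\[
r=\big\lceil\ell/\log(R'/\ell)+\log(1+N^2/n)\big\rceil\le4\ell.
\]
Then $n(r/40R')^r\le n(\ell/R')^r\le m$ and $\sqrt ne^{-r}\le m$. As $Ke^{-R'/2}\le N^{-4}$, the Cauchy--Schwarz inequality gives $\E|V-V^\circ|_F^2\al n^2R'N^{-2}=m^2R'$. Write $V=T^\circ+(V^\circ-T^\circ)+(V-V^\circ)$. By \eqref{eq:Lambda} and Lemma~\ref{lem:bounded}, $\E\Lambda(V)\al\sqrt{rR'}$. This is $\al\ell$ if $R\le10\ell$, and $\al\varphi+\sqrt R+\psi_3$ otherwise. By \eqref{eq:psi1} and \eqref{eq:psi3}, it is $\al\psi$ in the present case.

\head{Case $R>N$ and $N^2<n$.} Here $m>N$ and $e^\lambda\le3m/N$. Replace $R$ by $R'=R\vee40N\lambda\ge20\log n$. All the vectors are then good except with probability $2n^{-8}$. By Cauchy--Schwarz, the exceptional event contributes $\al\sqrt R/n^3\al\psi_3$ to $\E\Lambda(V)$.

If $R\ge N^2\lambda$, then $R'\asymp R$, and Lemma~\ref{lem:kernel} with $j=1$ gives $\E\Lambda(V^\circ)\al N+\sqrt{nR}/m\al\psi_2+\psi_3$.

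Otherwise, let $\omega=\frac1{40}\sqrt{\lambda/R'}$, so that $1/\omega\al\sqrt N+\sqrt{R/\lambda}\al\psi_1+\psi_2$. We use the identity
\[
\omega V=\1\1^T-\cM_{-\omega}+\sum_{j\ge2}(-\omega)^j\Pi_j .
\]
By Lemma~\ref{lem:kernel} and \eqref{eq:series},
\[
\frac1m\sum_{j\ge2}\omega^j\E|\Pi_j^\circ|_{op}\al N\omega^2+\sqrt{N/m}\;e^{90\omega^2R'}\al1.
\]
By \eqref{eq:mehler}, $\cM_{-\omega}\ge0$. Its entries have mean one given $x$ or given $y$. By \eqref{eq:series}, their sixth moment is at most $64e^{1500\omega^2R'}\al m/N$. The matrix $B^*\cM_{-\omega}$ has at most $nK\le mN^2$ distinct entries. Given $y$, each is an average of at least $m$ independent terms. The Marcinkiewicz--Zygmund inequality gives
\[
\E|B^*\cM_{-\omega}-\1\1^T|_\infty^6\al mN^2\cdot m^{-3}\cdot m/N\le1,
\]
and the same holds for $\cM_{-\omega}B^*$. The last bound in \eqref{eq:Lambda} gives $\E\Lambda(-\cM_{-\omega})\al1$. Hence $\E\Lambda(V)\al1/\omega+\psi_3\al\psi$.

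\subsubsection{Concentration}
Let $q=4\log n$. The Maurey--Pisier inequality \cite{Pisier} states that $\|f-\E f\|_q\al\sqrt q\,\big\|\|\nabla f\|\big\|_q$ for a locally Lipschitz function $f$ of a standard Gaussian vector. For $f=\Lambda(V)$,
\[
\|\nabla_xf\|^2\le\sup_{Z\in\mathcal Z}\sum_{a,b,b'}Z_{ab}Z_{ab'}\langle A_aA_by_b,A_aA_{b'}y_{b'}\rangle,
\]
and similarly for $\nabla_yf$. By Hanson--Wright, the largest of these inner products in absolute value has $L^q$ norm $\al R+q$ over $b=b'$, and $\al\sqrt{Rq}+q$ over $b\ne b'$. Moreover $|Z|_F\le2/m$ and $|Z|_1\le4$, so $\sum_a|Z_{a:}|_1^2\al\varrho:=1\wedge n/m^2$. Therefore
\[
\|f-\E f\|_q^2\al Rq/m^2+\varrho\big(\sqrt{Rq^3}+q^2\big).
\]
The first term is $\al\psi_3^2$ by \eqref{eq:psi3}, and so is the second if $R\ge q^3$. Suppose that $R<q^3$. If $N\le n^{1/3}$, the second term is $\al n^{-1/3}q^3\al1$. If $N>n^{1/3}$, then $q\asymp\ell$ and it is $\al\ell^3\wedge\varphi^2\al\psi_1^2$, where we used $\log(1+x)\le\sqrt x$. So $\|\Lambda(V)\|_q\al\psi$. Lemma~\ref{lem:quad} follows from \eqref{eq:compare} and Markov's inequality.\qed

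\subsection{Proofs of Lemmas~\ref{lem:kernel} and~\ref{lem:bounded}}\label{sec:kernelproofs}
We use the following consequence of \cite{Tik}, derived in Appendix~\ref{app}. Related dimension-free bounds appear in \cite{JMSW}.
\begin{lem}\label{lem:heavy}
Let $\Xi$ have $n\ge2$ independent rows $\Xi_a$ in a Euclidean space of any dimension, and let $\kappa^4=\sup_{\|v\|=1}n^{-1}\sum_a\E\langle\Xi_a,v\rangle^4$. Then $\E|\Xi|_{op}^4\al n^2\kappa^4+\E\max_a\|\Xi_a\|^4$.
\end{lem}

\noindent{\bf Proof of Lemma~\ref{lem:kernel}.} For each $a$, let $\Phi_a$ have rows $(A_aA_b)^{\otimes j}\mathsf H_j(y_b)\1_{y_b\text{ good}}$, for $b\le n$. These rows are independent and have squared norm at most $D_j$. By hypercontractivity, their marginals in unit directions have fourth moment at most $9^j$. Lemma~\ref{lem:heavy} gives $\E|\Phi_a|_{op}^4\al9^jn^2+D_j^2$.

Given $y$, the rows $\Xi_a$ of $\Pi_j^\circ$ are independent and $\langle\Xi_a,v\rangle=\langle\mathsf H_j(x_a),\Phi_a^Tv\rangle\1_{x_a\text{ good}}$. So their parameter satisfies $\kappa^4\le9^jn^{-1}\sum_a|\Phi_a|_{op}^4$.

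Given $x$, each $\|\Xi_a\|^2$ is a sum of $n$ independent terms with mean at most $D_j$ and variance at most $9^jD_j^2$. Bounding the largest squared deviation by the sum over $a$ gives $\E\max_a\|\Xi_a\|^4\al9^jn^2D_j^2$. A second use of Lemma~\ref{lem:heavy}, given $y$, yields $\E|\Pi_j^\circ|_{op}^4\al81^jn^4+9^jn^2D_j^2$.\qed

\noindent{\bf Proof of Lemma~\ref{lem:bounded}.} We use the classical central difference formula. Let $h=2/\tau$ and $o_i=2i-1$. For $i\le r$, set
\[
\omega_i=o_ih,\qquad c_i=\frac1{\omega_i}\prod_{l\le r,\ l\ne i}\Big(1-\frac{o_i^2}{o_l^2}\Big)^{-1}.
\]
Lagrange interpolation at $0$ with nodes $\omega_i^2$ gives $\sum_ic_i\omega_i^j=\1_{j=1}$ for odd $j<2r$. From $\cos(\pi x/2)=\prod_{l\ge1}(1-x^2/o_l^2)$ we get $\prod_{l\ge1,\,l\ne i}|1-o_i^2/o_l^2|=\pi o_i/4$. Since $\sum_{l>r}o_l^{-2}\ge1/(6r)$,
\[
|c_i|=\frac4{\pi ho_i^2}\prod_{l>r}\Big(1-\frac{o_i^2}{o_l^2}\Big)\le\frac4{\pi ho_i^2}\,e^{-o_i^2/(6r)}.
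\]
As $4h^2R\le1/(6r)$, it follows that $\sum_i|c_i|e^{4\omega_i^2R}\le\pi/(2h)\le\tau$.

Put $T=\sum_ic_i\operatorname{Im}\cM_{\sqrt{-1}\,\omega_i}$. It has the required form, with $|\gamma_j|\le\tau(2rh)^j$. By \eqref{eq:mehler}, $|\cM_{\sqrt{-1}\,\omega}^\circ|_\infty\le e^{4\omega^2R}$, so $|T^\circ|_\infty\le\tau$. Finally, let $x=6rh=0.15\sqrt{r/R}$. Then $\sum_{j>2r}x^j\le(r/40R)^r$, and \eqref{eq:series} gives $\sum_{j>2r}x^j\sqrt{D_j}\le4^{-r}e^{0.225r}\le e^{-r}$. The two remaining claims follow from Lemma~\ref{lem:kernel} and $\|(\Pi_j)_{ab}\|_4\le3^j\sqrt{D_j}$.\qed

\section{Proof of Theorem~\ref{thm2}}
Let $\eta=\epsilon/48$, $\Theta=2000/\epsilon$ and $t=2s^2/\epsilon$. Throughout, $C_\epsilon$ is taken large enough. Recall that $s^2\ge C_\epsilon\ell$.

\head{Step 1: quadratic terms.} Let $\Upsilon=\sup\langle W,\widetilde B\rangle/\delta(B)$, over $B\in\C$ with $\delta(B)>0$. The matrices $Q=m\widetilde B/\delta(B)$ are positive semidefinite with trace at most one. Hence
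\[
\sqrt{p+m\Upsilon}=\sup_Q\big(|Q^{1/2}E|_F^2+p(1-\tr Q)\big)^{1/2}
\]
is a $1$-Lipschitz function of $E$. By Lemma~\ref{lem:quad}, its median is at most $\sqrt{p+Cm\Psi}$. Gaussian concentration and \eqref{eq:HW} show that, with probability at least $1-Ce^{-t}$,
\[
\Upsilon\vee\max_{k,l}|w_{kl}|\vee\max_a\frac{|W_{aa}|}m\le C\Big(\Psi+\frac{\sqrt{pt}+t}m\Big)\le\frac{\eta\Delta^2}{15}.
\]
Let $\xi'_{al}=\xi_{al}+W_{aa}/m_k$ and $\delta=\delta(\widehat B)$. On this event, \eqref{eq:id2} and the symmetry of $\widehat B$ give
\begin{equation}\label{eq:sym}
0\le\sum_{k\ne l}\ \sum_{a\in G_k,\,b\in G_l}\widehat B_{ab}\big(\xi'_{al}+\xi'_{bk}-\tfrac12\Delta_{kl}^2\big)+\tfrac13\eta\Delta^2\delta.
\end{equation}

\head{Step 2: pairs of atypical points carry little mass.} Let $x_{kl}=\frac12-3\eta$ if $\Delta_{kl}^2\le\Theta\Delta^2$, and $x_{kl}=\frac18$ otherwise. Put
\[
U=\sum_{a,l}(\xi'_{al}-x_{kl}\Delta_{kl}^2)_+,\qquad S=\{a:\ \xi'_{al}>2\eta\Delta_{kl}^2\text{ for some }l\ne k(a)\}.
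\]
For $a\in G_k$ and $b\in G_l$, in all cases,
\[
(\xi'_{al}\wedge x_{kl}\Delta_{kl}^2)+(\xi'_{bk}\wedge x_{kl}\Delta_{kl}^2)-\tfrac12\Delta_{kl}^2\le-\eta\Delta^2+\Theta\Delta^2\1_{a,b\in S}.
\]
So \eqref{eq:sym} gives $\frac23\eta\Delta^2\delta\le2U+\Theta\Delta^2\1_S^T\widehat B^{\rm off}\1_S$. Entrywise, $\widehat B^{\rm off}\le\delta Z+B^*\widehat B^{\rm off}+\widehat B^{\rm off}B^*$ for some $Z\in\mathcal Z$. As $|Z|_{op}\le2/m$ and $|B^*\1_S|_\infty\le|S|/m$, we get $\1_S^T\widehat B^{\rm off}\1_S\le4|S|\delta/m$.

On the event of Step 1, $\xi'_{al}\le\frac32\eta\Delta_{kl}^2+\zeta_a/\eta$, so $a\in S$ forces $\zeta_a>\eta^2\Delta^2/2$. Apply Lemma~\ref{lem:order}(i) with $q=\lfloor\eta m/(12\Theta)\rfloor$ and $u=c\eta^4s^2$, for a small $c$. Our assumptions ensure $q\ge1$, $u\ge u_q$ and $3qu\ge t$. So, with probability at least $1-Ce^{-t}$, we have $|S|\le q$, and then $\delta\le6U/(\eta\Delta^2)$.

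\head{Step 3: the margins.} We have $\xi'_{al}=\langle E_a,\mu_l-\mu_k+Y\rangle$, where $Y\sim\mathcal N(0,\rho I_p)$ is independent of $E_a$ and $\rho\le m_k^{-1}+m_l^{-1}$. Let $v_{kl}=\Delta_{kl}^2+p(m_k^{-1}+m_l^{-1})$. For $0<\theta\le1/2$,
\[
\E e^{\theta\xi'_{al}}=(1-\theta^2\rho)^{-p/2}\exp\Big(\frac{\theta^2\Delta_{kl}^2}{2(1-\theta^2\rho)}\Big)\le\exp\Big(\big(1+\tfrac1m\big)\frac{\theta^2v_{kl}}2\Big).
\]
Take $\theta=x_{kl}\Delta_{kl}^2/v_{kl}$, for which $1/\theta\al\Delta^2$, and use $y_+\le e^{\theta y}/\theta$. This gives
\[
\E(\xi'_{al}-x_{kl}\Delta_{kl}^2)_+\al\Delta^2\exp\big(-4x_{kl}^2(1-\tfrac1m)\cI_{kl}\big).
\]
The rate in the exponential is at least $(1-\epsilon/2)\cI$ if $\Delta_{kl}^2\le\Theta\Delta^2$, and at least $\Theta s^2/768\ge t$ otherwise. By \eqref{eq:round},
\[
\E\,err(\widehat G,G)\al\eta^{-1}N^3\big(e^{-(1-\epsilon/2)\cI}+e^{-2s^2/\epsilon}\big).
\]
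The prefactor is absorbed because $24\cI\ge s^2\ge C_\epsilon\ell$.\qed

\section{Proof of Theorem~\ref{thm3}}
The next lemma concerns the noise alone. In it, $N$ is any real number in the stated range, and $\psi$ is computed from $n$, $N$ and $R=p$.
\begin{lem}\label{lem:noise}
There is a constant $N_1$ such that the following holds when $N_1\le N\le n/2$ and $p\ge12\log N$. With probability at least $0.9$, there is $B_0\succeq0$ with $B_0\ge0$, $B_0\1=\1$, $\tr B_0=N$ and $\langle W,B_0\rangle\ag n\psi$.
\end{lem}

\subsection{From Lemma~\ref{lem:noise} to Theorem~\ref{thm3}}
Suppose that $\max\Delta_{kl}^2\le\epsilon^2\Psi$ with $\epsilon\le1$, so that $2\Delta_{kl}|g_{al}|\le\epsilon(\zeta_a+\Psi)$. Apply \eqref{eq:master}, \eqref{eq:id1} and Lemma~\ref{lem:order}(ii), with $t$ a large multiple of $\Psi$. With probability at least $1-C/n^2$, for all $B\in\C$,
\[
\langle W,B-B^*\rangle-C\epsilon\Psi\delta(B)-\frac{m\Psi}N\ \le\ \langle\X\X^T,B-B^*\rangle\ \le\ C\Psi\delta(B)+\frac{m\Psi}N.
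\]
It is then enough to find, with probability at least $0.8$, a matrix $B\in\C$ and a number $b\ge m$ with
\begin{equation}\label{eq:goal}
\delta(B)\le3b\qquad\text{and}\qquad\langle W,B-B^*\rangle\ag b\Psi .
\end{equation}
For $\epsilon$ small and $N_0$ large, comparing $\widehat B$ with $B$ will give $\delta(\widehat B)\ag b$.

Let $B'$ be the partition matrix obtained by merging a smallest group and a largest one into a set $G'$. Then $\tr B'=K-1$, $\delta(B')\le2m$ and $|B'-B^*|_F=1$. For fixed symmetric $H$, the variable $\langle W,H\rangle$ is centered with variance $2p|H|_F^2$. We use this with Chebyshev's inequality. Let $C_0$ be a large constant, and note that $\psi_0\le(M/m)\psi$ by \eqref{eq:psi1} and \eqref{eq:psi3}.

\head{Case $\psi_0\le C_0\psi$.} Take $B_0$ from Lemma~\ref{lem:noise}, $\alpha=1/(N-K+1)$ and $B=(1-\alpha)B'+\alpha B_0\in\C$. Then
\[
\langle W,B-B^*\rangle\ge\alpha\big(cn\psi-C\sqrt{pK}\big)-C\sqrt p .
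\]
We have $\alpha n\ge m$, $n\psi\ge\sqrt{pnN}$ and $m\psi\ge\sqrt{p\log n}$. So \eqref{eq:goal} holds with $b=\alpha n$. Equal sizes fall in this case, with $b=n$.

\head{Case $\psi_0>C_0\psi$.} Now $M\ge C_0$. Apply Lemma~\ref{lem:noise} to the points of $G'$, with trace $N_1$. It gives $B_0$ with $\langle W_{G'G'},B_0\rangle\ag M+\sqrt{Mp}$. Obtain $B\in\C$ from $B'$ by replacing its block on $G'$ with $(1-\alpha)B'_{G'G'}+\alpha B_0$, where $\alpha=1/(N_1-1)$. Then $\delta(B)\le2m$ and $\langle W,B-B^*\rangle\ge c(M+\sqrt{Mp})-C\sqrt p$. For $C_0$ large, \eqref{eq:goal} holds with $b=m$.\qed

\subsection{Proof of Lemma~\ref{lem:noise}}
\noindent{\bf From a kernel to a feasible matrix.} Let $x,y$ be independent $\mathcal N(0,I_p)$ vectors. Suppose that a symmetric kernel $f$ satisfies:
\begin{enumerate}
\item[(a)] $\E_yf(x,y)=1$ and $\E f^4\al\sqrt N$;
\item[(b)] with probability at least $0.95$, the matrix $F=(f(E_a,E_b)\1_{a\ne b})$ satisfies $F\ge0$ and $F\succeq-NI$;
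\item[(c)] its \emph{gain} $\E[f(x,y)\langle x,y\rangle]$ is $\ag\psi$.
\end{enumerate}
By (a) and a fourth moment bound, all the row sums of $F$ are at most $2n$, except with probability $O(\sqrt N/n)$. The average of $F_{ab}W_{ab}$ over $a\ne b$ is a U-statistic with variance $\al pN^{1/4}/n$, whereas $\psi^2\ge pN/n$. So $\langle W,F\rangle\ag n^2\psi$, except with probability $O(N^{-3/4})$.

Set $B_1=(F+NI)/(3n)$, $e=\1-B_1\1\in(0,1]^n$ and $B_2=B_1+ee^T/|e|_1$. Then $B_2\succeq0$, $B_2\ge0$, $B_2\1=\1$ and $\tr B_2\le N/3+1\le N$. Let $B_0=(1-\alpha)B_2+\alpha I$, with $\alpha\le N/n\le1/2$ chosen so that $\tr B_0=N$.

With probability at least $0.99$, we have $|\tr W|\al\sqrt{np}$ and $W\succeq-C\sqrt{np}\,I$. The latter follows from the Gaussian bound $EE^T\succeq(\sqrt p-2\sqrt n)_+^2I$, which fails with probability at most $e^{-n/2}$. Hence $\langle W,B_0\rangle\ge cn\psi-C\sqrt{np}\ag n\psi$ for $N_1$ large.

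It remains to build, for each $i=1,2,3$, a kernel with (a), (b) and gain $\ag\psi_i$. We may skip $i=2$ or $i=3$ when $\psi_i\al\psi_1$.

\head{The term $\psi_1$.} Let $p'=p\wedge(N/2)$, $\chi=p'/\ell\ge12$, $r=1\vee\lfloor\ell/(4\log\chi)\rfloor$ and $d=\lfloor p'/r\rfloor$. Take disjoint sets $J_1,\ldots,J_r$ of $d$ coordinates, and
\[
f(x,y)=\prod_{i=1}^r\frac{(1+Z_i)^2}2,\qquad Z_i=\frac1{\sqrt d}\sum_{j\in J_i}\operatorname{sign}(x_jy_j).
\]
This kernel is nonnegative and positive semidefinite, with $\E_yf=1$ and $\E f^4\le48^r\al\sqrt N$. Its diagonal is at most $(2d)^r$, which is at most $N$. This is clear for $r=1$, and otherwise follows from $2d\le16\chi\log\chi\le\chi^4$. So (b) holds. The gain is $\frac2\pi r\sqrt d\ag\sqrt{p'\ell/\log\chi}\ag\psi_1$.

\medskip
For the other two terms we use Section~\ref{sec:hermite} with $A_a=I_p$ and $R=p$, viewing $\Pi_j$, $T$ and $\cM_\omega$ as symmetric kernels. In both cases we will have $p\ge4\log n$, so all the $E_a$ are good with probability at least $1-1/n$. Let $\Pi_j^\bullet$ have entries $\Pi_j(E_a,E_b)$ for good pairs with $a\ne b$, and zero otherwise. Averaging over restrictions to $S\times S^c$ gives $\E|\Pi_j^\bullet|_{op}\le4\E|\Pi_j^\circ|_{op}$. Since $\Pi_j^\bullet$ is a Gram matrix with its diagonal removed, $\Pi_j^\bullet\succeq-D_jI$ and $\Pi_1^\bullet\succeq-4pI$.

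\head{The term $\psi_2$.} If $p<N\lambda$, then $\psi_2\al\sqrt{N\wedge p}\al\psi_1$. So let $p\ge N\lambda\ge4\log n$. Apply Lemma~\ref{lem:bounded} with $r=\lceil\lambda\rceil+2\le6\lambda$. Then $n(r/40p)^r\le n(eN)^{-r}\le1$ and $\sqrt ne^{-r}\le N$. Take
\[
f=1+\eta T/\tau,\qquad\eta=c\,(1\wedge N\tau/p).
\]
Property (a) holds. When all the points are good, $F\ge0$ and
\[
F\succeq-\Big(1+\frac{4\eta p}\tau+\frac\eta\tau\sum_{j>2r}|\gamma_j|\,|\Pi_j^\bullet|_{op}\Big)I .
\]
The last two terms have expectation $\al cN$, so (b) holds for small $c$ by Markov's inequality. By orthogonality of the Hermite polynomials, the gain is $\eta p/\tau\ag\psi_2$.

\head{The term $\psi_3$.} If $p<4\log n$, then $N\le n^{1/3}$ and $\psi_3\al1\al\psi_1$. Otherwise, let $\vartheta=N^2/n\le N$, $\omega=c\sqrt{\log(1+\vartheta)/p}\le c$ and $f=\cM_\omega\ge0$. The gain is $\omega p=c\psi_3$. By \eqref{eq:series}, $\|f\|_4\le2(1+\vartheta)^{90c^2}$, so (a) holds for small $c$.

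Distinguishing $D_j\le n$ from $D_j>n$, Lemma~\ref{lem:kernel} gives $\E(D_j\wedge|\Pi_j^\bullet|_{op})\al3^j\sqrt{nD_j}$. When all the points are good, $F\succeq-(1+Y)I$ with $Y=\sum_{j\ge1}\omega^j(D_j\wedge|\Pi_j^\bullet|_{op})$. By \eqref{eq:series},
\[
\E Y\al c\sqrt{n\log(1+\vartheta)}\,(1+\vartheta)^{90c^2}\le c\sqrt{n\vartheta}=cN,
\]
provided that $90c^2\le1/4$, because $\log(1+\vartheta)\le\vartheta/\sqrt{1+\vartheta}$. So (b) holds for small $c$.\qed

\section{Proof of Theorem~\ref{thm4}}\label{sec:p4}
Let $U_t=\sum_a(\|E_a\|^2-t)_+$, so that $\E U_t\le4n2^{p/2}e^{-t/4}$. In \eqref{eq:id1} we may replace $W$ by $EE^T$. Use $|g_{al}|\le\|E_a\|$, the bound $2|\langle E_a,E_b\rangle|\le\|E_a\|^2+\|E_b\|^2$, and $|B-B^*|_1\le11\delta(B)$. This gives, for all $B\in\C$,
\begin{equation}\label{eq:small}
\langle\X\X^T,B-B^*\rangle\le(15t-\Delta^2/4)\,\delta(B)+6U_t .
\end{equation}
With $t=\Delta^2/120$ we get $\delta(\widehat B)\le48U_t/\Delta^2$. Together with \eqref{eq:round}, this proves (i).

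For (ii), let $r=\lceil p/12\rceil$, so that $2^r\le K$ and $2^{r+1}\le4^p$. Arrange the groups in bundles of between $2^r$ and $2^{r+1}$ groups. Place the means of each bundle, $\Delta$-separated, in a ball of radius $4\Delta$, with the balls far apart. Split the points of each bundle according to the signs of their first $r$ noise coordinates. Refine this partition to exactly $K$ cells, without looking at the other coordinates, and let $B$ be its matrix.

For $i\le r$, the sign vector of the column $E_{:i}$ lies in the range of the projection $B$. Hence
\[
\langle EE^T,B-B^*\rangle\ge\sum_{i\le r}\Big(\frac{|E_{:i}|_1^2}n-E_{:i}^TB^*E_{:i}\Big)+\sum_{i>r}E_{:i}^T(B-B^*)E_{:i}.
\]
The right-hand side has mean at least $r(2n/\pi-K)\ge nr/8$ and variance $\al np$. So it is $\ag np$ with probability at least $0.9$. The first sum in \eqref{eq:id1} is at least $-\sum_a(16\Delta\|E_a\|+32\Delta^2)$, which is at least $-C\sqrt c\,np$ with probability at least $0.9$. For small $c$, we obtain $\langle\X\X^T,\widehat B-B^*\rangle\ge c_0np$ for a constant $c_0>0$. Finally, take $t$ a large multiple of $p$, so that $6U_t\le c_0np/2$ with probability at least $0.9$. Then \eqref{eq:small} gives $\delta(\widehat B)\ag n$.\qed

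\begin{thebibliography}{LLLSW17}
\bibitem[BGRV16]{BGRV} F. Bunea, C. Giraud, M. Royer and N. Verzelen. PECOK: a convex optimization approach to variable clustering. arXiv:1606.05100.
\bibitem[CGTS02]{CGTS} M. Charikar, S. Guha, \'E. Tardos and D. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. \emph{J. Comput. System Sci.} 65, 2002.
\bibitem[CV26a]{CV1} A. Carpentier and N. Verzelen. Low-degree lower bounds for clustering in moderate dimension. arXiv:2602.23023.
\bibitem[CV26b]{CV2} A. Carpentier and N. Verzelen. The low-degree sample complexity of clustering Gaussian mixtures with more groups than dimensions. arXiv:2611.25163.
\bibitem[CY20]{CY21} X. Chen and Y. Yang. Cutoff for exact recovery of Gaussian mixture models. arXiv:2001.01194.
\bibitem[CY26]{CY26} J. Chen and Y. Yang. Sharp partial recovery guarantees in high-dimensional Gaussian mixture models with a growing number of components. arXiv:2612.33677.
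\bibitem[DGS77]{DGS} P. Delsarte, J.-M. Goethals and J. Seidel. Spherical codes and designs. \emph{Geom. Dedicata} 6, 1977.
\bibitem[EGV24]{EGV} B. Even, C. Giraud and N. Verzelen. Computation-information gap in high-dimensional clustering. arXiv:2402.18378.
\bibitem[FC18]{FC18} Y. Fei and Y. Chen. Hidden integrality and semi-random robustness of SDP relaxation for sub-Gaussian mixture model. arXiv:1803.06510.
\bibitem[FC19]{FC17} Y. Fei and Y. Chen. Exponential error rates of SDP for block models: beyond Grothendieck's inequality. \emph{IEEE Trans. Inform. Theory} 65, 2019.
\bibitem[GV18]{GV} C. Giraud and N. Verzelen. Partial recovery bounds for clustering with the relaxed $K$-means. arXiv:1807.07547.
\bibitem[Jan97]{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[JMSW24]{JMSW} M. Jirak, S. Minsker, Y. Shen and M. Wahl. Concentration and moment inequalities for sums of independent heavy-tailed random matrices. arXiv:2407.12948.
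\bibitem[LL22]{LL} A. Liu and J. Li. Clustering mixtures with almost optimal separation in polynomial time. \emph{STOC}, 2022.
\bibitem[LLLSW17]{LLLSW} X. Li, Y. Li, S. Ling, T. Strohmer and K. Wei. When do birds of a feather flock together? $k$-means, proximity, and conic programming. arXiv:1710.06008.
\bibitem[LT91]{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[MM26]{MM} C. Mao and V. Muthukumar. Recovery of latent inner products from an anisotropic Gaussian random geometric graph. arXiv:2607.23723.
\bibitem[MVW17]{MVW} D. Mixon, S. Villar and R. Ward. Clustering subgaussian mixtures by semidefinite programming. \emph{Inf. Inference} 6, 2017.
\bibitem[Nda22]{Ndaoud} M. Ndaoud. Sharp optimal recovery in the two component Gaussian mixture model. \emph{Ann. Statist.} 50, 2022.
\bibitem[Pis86]{Pisier} G. Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 1986.
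\bibitem[PW07]{PW} J. Peng and Y. Wei. Approximating $K$-means-type clustering via semidefinite programming. \emph{SIAM J. Optim.} 18, 2007.
\bibitem[Roy17]{Royer} M. Royer. Adaptive clustering through semidefinite programming. \emph{NIPS}, 2017.
\bibitem[RV13]{RV} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem[Tik18]{Tik} K. Tikhomirov. Sample covariance matrices of heavy-tailed distributions. \emph{Int. Math. Res. Not.}, 2018. arXiv:1606.03557.
\bibitem[VW04]{VW} S. Vempala and G. Wang. A spectral algorithm for learning mixture models. \emph{J. Comput. System Sci.} 68, 2004.
\end{thebibliography}

\appendix
\section{Matrices with heavy-tailed rows}\label{app}
We prove Lemma~\ref{lem:heavy} from the following case of \cite[Theorem 1]{Tik}. Let $\Xi$ have $2n$ i.i.d.\ centered isotropic rows in $\R^n$, whose marginals in unit directions have fourth moments bounded by a numerical constant. Then $|\Xi|_{op}\al\sqrt n+\max_a\|\Xi_a\|$ with probability at least $1-1/n$. Since $\E|\Xi|_F^2=2n^2$, Cauchy--Schwarz on the exceptional event gives the same bound in expectation.

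Multiplying the rows by independent signs changes none of the quantities in the lemma, so we assume that they are symmetric. Put $b=(\E\max_a\|\Xi_a\|^4)^{1/4}$. The Hoffmann-J{\o}rgensen inequality \cite[Chapter 6]{LT} gives $(\E|\Xi|_{op}^4)^{1/4}\al\E|\Xi|_{op}+b$. It thus suffices to prove $\E|\Xi|_{op}\al\kappa\sqrt n+b$.

\head{I.i.d.\ rows in $\R^n$.} Scale so that $\kappa=1$. The covariance is then at most $I$. Add $n$ further rows, and add to each row an independent Gaussian vector that makes it isotropic. By Jensen's inequality, this does not decrease $\E|\Xi|_{op}$. The result above gives $\E|\Xi|_{op}\al\kappa\sqrt n+\E\max_a\|\Xi_a\|$.

\head{I.i.d.\ rows in $\R^d$.} Let $\mathsf G$ be an independent $d\times n$ matrix with i.i.d.\ $\mathcal N(0,1/n)$ entries. Then $|\Xi|_{op}\al\E_{\mathsf G}|\Xi\mathsf G|_{op}$ and $\E_{\mathsf G}\max_a\|\mathsf G^T\Xi_a\|\al\max_a\|\Xi_a\|$. Consider the seminorm $\mathsf n(w)=\|\langle\Xi_1,w\rangle\|_4\le\kappa\|w\|$. With $g\sim\mathcal N(0,I_d)$, Chevet's inequality \cite[Chapter 3]{LT} gives
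\[
\E\sup_{\|v\|=1}\mathsf n(\mathsf Gv)\le\kappa+\E\mathsf n(g)/\sqrt n\al\kappa+b/\sqrt n .
\]
Apply the previous case to $\Xi\mathsf G$, given $\mathsf G$, and integrate.

\head{Independent rows.} Draw $J_1,\ldots,J_n$ independently and uniformly in $\{1,\ldots,n\}$. Given these, let the rows $\Xi'_i$ be independent copies of the $\Xi_{J_i}$. Unconditionally, they are i.i.d.\ with the same $\kappa$. Each index is drawn with the same probability, at least $1/2$, so Jensen's inequality gives $\E|\Xi|_{op}\le2\E|\Xi'|_{op}$. Finally,
\[
\P\big[\max_i\|\Xi'_i\|>t\big]\le1\wedge\sum_a\P[\|\Xi_a\|>t]\le2\P\big[\max_a\|\Xi_a\|>t\big],
\]
so the previous case applied to $\Xi'$ completes the proof.\qed
\end{document}
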